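\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Extensions of partial cyclic orders, $k$-Euler numbers and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
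We count the total cyclic orders on $\{1,\ldots,n\}$ in which any $k+1$ consecutive integers appear in their natural cyclic order, with or without wrapping around modulo $n$. For every $k\geq2$ we give closed formulas, generating functions and asymptotics with explicit constants. In particular we find a determinantal formula and the exact growth rate for the volumes of Stanley's polytopes $x_i\geq0$, $x_{i+1}+\cdots+x_{i+k}\leq1$. For $k=2$ we prove Ramassamy's conjecture on asymptotic densities, and we obtain a closed formula for every prescription of the orientations of the consecutive triples.
\end{abstract}

\section{Introduction}

This paper gives exact and asymptotic counts for the extensions of a family of partial cyclic orders. So far these numbers have been computed by recurrences.

A total cyclic order on $[n]=\{1,\ldots,n\}$ is an arrangement of the elements of $[n]$ on an oriented circle, where only relative positions matter. A tuple of distinct elements is a \emph{chain} if, starting from its first entry and turning once in the positive direction, one meets its entries in order. Requiring some tuples to be chains amounts to asking for the extensions of a partial cyclic order. In general it is NP-complete to decide whether an extension exists~\cite{GM}.

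\begin{definition}
Fix $k\geq2$ and $n>k$, and read integers modulo $n$. The sets $\cP_{k,n}$, $\cQ_{k,n}$ and $\cR_{k,n}$ consist of the total cyclic orders on $[n]$ in which $(i,i+1,\ldots,i+k)$ is a chain, respectively for $1\leq i\leq n-k$, for $1\leq i\leq n-k+1$ and for $1\leq i\leq n$.
\end{definition}

Ramassamy~\cite{R} introduced the case $k=2$, allowing either orientation for each triple. In his notation our sets are $\cP_w$, $\cQ_w^+$ and $\cR_w^{+,+}$ with $w=+^{n-2}$. He proved that $\#\cP_{2,n+1}$ is the Euler up/down number $E_n$, and he computed the other two classes by recurrences on triangles and tetrahedra of numbers, called multidimensional boustrophedons. He also conjectured the limiting frequencies in $\cP_{2,n}$ of the six relative orders of $1,2,n-1,n$. Li~\cite{Li} showed that $\#\cR_{2,n}$ counts cyclic permutations avoiding three consecutive patterns, and noted that no closed form or nice generating function was known for it.

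For general $k$, let $V_n$ be the volume of the polytope
\[
\{x\in\R_{\geq0}^n \mid \text{every sum of at most $k$ consecutive coordinates is at most }1\}.
\]
Stanley~\cite[Exercise 4.56(d)]{St} asked for a formula for $V_n$. Ayyer, Josuat-Verg\`es and Ramassamy~\cite{AJR} proved that $n!V_n=\#\cP_{k,n+1}$ and gave a boustrophedon for these \emph{$k$-Euler numbers}. Gonz\'alez D'Le\'on, Hanusa, Morales and Yip~\cite{GHMY} related them to flow polytopes and Kostant partition functions, and raised the question of their generating functions. We know of no earlier determination of their growth rate for $k\geq3$.

We enumerate all three classes for every $k$, both exactly and asymptotically. The generating functions and the asymptotics are governed by the complex roots of $z^{k-1}=x^{k-1}e^z$. Ramassamy's conjecture follows from the case $k=2$ of a limit theorem that holds for all $k$.

Several of our tools are borrowed. The passage from cyclic orders to points on a circle comes from~\cite{AJR}. Transfer operators were applied to Euler numbers and consecutive patterns in~\cite{El,EKP,Eh}, and the case $k=2$ of our leading eigenfunction is classical~\cite{El,DW}. Our determinants are modelled on the Bethe ansatz formulas for the totally asymmetric exclusion process~\cite{Sc,Pr,BL}. The walks in Section~\ref{sec:proofR} are a standard encoding of cylindric tableaux~\cite{GK,Eli}.

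\subsection*{Outline of the paper}

Section~\ref{sec:exact} states the closed formulas, and Section~\ref{sec:asym} states the generating functions and asymptotics. The closed formulas are proved in Sections~\ref{sec:proofP} and~\ref{sec:proofR}, the generating functions in Section~\ref{sec:proofGF} and the asymptotics in Section~\ref{sec:proofasym}. Section~\ref{sec:conj} settles the conjecture of~\cite{R}. Throughout the paper, $k\geq2$ and
\[
r:=k-1.
\]

\section{Enumeration of $\cP_{k,n}$, $\cQ_{k,n}$ and $\cR_{k,n}$}
\label{sec:exact}

\subsection{Chains of arbitrary length}

For $m\in\Z$ and $n\geq1$, define the polynomials
\begin{align*}
h_m(s,u)&:=\sum_{0\leq i\leq m/r}u^i\,\frac{(s+i)^{m-ri}}{(m-ri)!},\\
f_n(s)&:=(-1)^{r(n-1)}\sum_{l=0}^{\lfloor (n-1)/k\rfloor}[u^{n-1-kl}]\,
\det\big(h_{n-1-rl+b-a}(s,u)\big)_{1\leq a,b\leq k}.
\end{align*}
Here $[u^j]$ extracts a coefficient, and $h_m=0$ for $m<0$.

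\begin{theorem}\label{thm:P}
For every $n\geq1$ we have $V_n=\int_0^1f_n(s)\,ds$. For every $n>k$,
\[
\#\cP_{k,n}=(n-1)!\int_0^1f_{n-1}(s)\,ds,\qquad \#\cQ_{k,n}=(n-1)!\,f_n(0).
\]
\end{theorem}

For example, if $k=2$ then $f_3(s)=\frac12((1-s)^2+s^2)$, so that $3!V_3=2=E_3$.

The \emph{winding number} of a total cyclic order is the number of turns made when travelling $1\to2\to\cdots\to n\to1$ in the positive direction. Let $R_{n,l}$ be the number of elements of $\cR_{k,n}$ with winding number $l$.

\begin{theorem}\label{thm:R}
For $n>k$ we have $\#\cR_{k,n}=\sum_{1\leq l\leq n/k}R_{n,l}$. Writing $N=n-rl$,
\[
R_{n,l}=\frac1N\sum_U\Big(\sum_{\zeta\in U}\zeta\Big)^n\prod_{\zeta\in U}\zeta^{-r},
\]
where $U$ runs over the $l$-element sets of solutions of $\zeta^N=(-1)^{l-1}$.
\end{theorem}

For $k=2$ and $n=6$ this gives $1+8+0=9$, as in~\cite[Table 1]{R}.

\begin{remark}
Both formulas can be evaluated in time polynomial in $n$, \emph{uniformly in $k$}, whereas the arrays of the boustrophedon in~\cite{AJR} have size of order $n^{k-1}$. For the first formula one interpolates the determinants. In the second, the sum over $U$ is $n![t^n]$ of the $l$-th elementary symmetric function of the series $\zeta^{-r}e^{t\zeta}$. Their power sums have explicit rational coefficients, so Newton's identities apply.
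\end{remark}

\subsection{Consecutive triples}

For $k=2$ we can treat all the classes $\cR_w^{\eta_1,\eta_2}$ of~\cite{R}, and hence also the classes $\cQ_w^\eta$, each of which is a union of two of them. View the restriction of $f_\ell$ to $[0,1)$ as a function on $\R/\Z$, and write $*$ for convolution on $\R/\Z$.

\begin{corollary}\label{cor:words}
Let $k=2$, $n\geq3$ and $B\subset\Z/n\Z$. The number of total cyclic orders on $[n]$ in which $(i-1,i,i+1)$ is a chain exactly when $i\notin B$ equals
\[
(-1)^{|B|}\#\cR_{2,n}+(n-1)!\sum_{\emptyset\neq A\subset B}(-1)^{|B\setminus A|}\,(f_{\ell_1}*\cdots*f_{\ell_{|A|}})(0),
\]
where $\ell_1,\ldots,\ell_{|A|}$ are the lengths of the arcs into which $A$ cuts $\Z/n\Z$.
\end{corollary}

The sequence considered by Li has the following generating function.

\begin{theorem}\label{thm:sinc}
Put $\omega_m=\sqrt{x^2+\pi^2m^2}$. For $x$ near $0$,
\[
\sum_{n\geq3}\#\cR_{2,n}\frac{x^n}{n!}=-\frac x2-\frac{x^2}4-\frac12\sum_{m\in\Z}\log\Big(1-(-1)^m x\,\frac{\sin\omega_m}{\omega_m}\Big).
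\]
\end{theorem}

The term $m=0$ contributes exactly $E_{n-1}/2$ to $\#\cR_{2,n}$.

\section{Generating functions and asymptotics}
\label{sec:asym}

For $x>0$, let $z_1,z_2,\ldots$ be the complex roots of
\begin{equation}\label{eq:bethe}
z^r=x^re^z,
\end{equation}
listed with multiplicity by nondecreasing modulus. We show in Lemma~\ref{lem:roots} that $|z_k|<|z_{k+1}|$, and that $\sigma(x):=z_1+\cdots+z_k$ is real and changes sign. Let $\tau=\tau_k$ be the smallest zero of $\sigma$. With the roots taken at $x=\tau$, set
\begin{equation}\label{eq:kappa}
\kappa_k:=\frac{\prod_{1\leq a<b\leq k}|z_a-z_b|^2}{\tau^{k(k-1)-2}\,\Big|\sum_{a=1}^kz_a\prod_{b\leq k,\,b\neq a}(r-z_b)\Big|}.
\end{equation}

\begin{theorem}\label{thm:asym}
The number $\tau_k$ is the only zero of $\sigma$. There is $\theta=\theta_k\in(0,1)$ such that, up to factors $1+O(\theta^n)$,
\[
\frac{\#\cP_{k,n}}{(n-1)!}=\kappa_k\tau_k^{-n},\qquad
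\frac{\#\cQ_{k,n}}{(n-1)!}=\kappa_k\tau_k^{-n-1},\qquad
\frac{\#\cR_{k,n}}{(n-1)!}=\tau_k^{-n}.
\]
In particular, the densities of $\cQ_{k,n}$ and $\cR_{k,n}$ in $\cP_{k,n}$ tend to $1/\tau_k$ and $1/\kappa_k$.
\end{theorem}

For $k=2$ the two roots are $\pm i\pi/2$, with $\tau_2=\pi/2$ and $\kappa_2=2$. Numerically, $\tau_3\approx2.080$ and $\kappa_3\approx3.282$. The resulting estimate for $\#\cP_{3,13}$ is $1.152\cdot10^5$, and the true value is $115236$~\cite[A096402]{OEIS}.

\begin{theorem}\label{thm:largek}
As $k\to\infty$, we have
$\displaystyle \tau_k=\frac ke\Big(1+\frac12\Big(\frac{3\pi}k\Big)^{2/3}+o(k^{-2/3})\Big)$.
\end{theorem}

The generating functions involve all the roots. For a set $S=\{z_{i_1},\ldots,z_{i_k}\}$ of $k$ roots with $i_1<\cdots<i_k$, put
\begin{gather*}
\sigma_S:=\sum_{z\in S}z,\qquad \Lambda_S:=\frac{(-x)^k}{\prod_{z\in S}z},\qquad \delta_S:=\prod_{a<b}(z_{i_a}-z_{i_b}),\\
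w_S:=\frac{(-1)^{k(k-1)/2}\,\delta_S^2}{\prod_{z\in S}z^r(r-z)}.
\end{gather*}

\begin{theorem}\label{thm:gf}
There is a polynomial $\Pi$ of degree at most $kr+1$ such that, for $0<x<\tau_k$ with $x\neq r/e$,
\begin{align}
\sum_{n\geq1}V_nx^n&=\Pi(x)+x\sum_Sw_S\,\frac{1-e^{-\sigma_S}}{\sigma_S}\,\frac{\Lambda_S^k}{1-\Lambda_S},\label{eq:gfP}\\
\sum_{n>k}\#\cR_{k,n}\frac{x^n}{n!}&=-\sum_S\big(\log(1-\Lambda_S)+\Lambda_S\big).\label{eq:gfR}
\end{align}
\end{theorem}

Finally we describe the two ends of a random element of $\cP_{k,n}$. Let
\[
\cA:=\{y\in\R^k\mid y_1\leq\cdots\leq y_k\leq y_1+1\},\qquad X:=\cA/\Z(1,\ldots,1).
\]
Up to a null set, $X$ is the space of chains of $k$ points on $\R/\Z$. For a set $S$ of $k$ distinct roots, define
\[
\phi_S(y):=\delta_S^{-1}\det\big(z_{i_a}^{\,k-b}e^{z_{i_a}y_b}\big)_{1\leq a,b\leq k}.
\]
Let $\phi$ be $\phi_S$ for $x=\tau$ and $S=\{z_1,\ldots,z_k\}$, and let $\phi^*(y):=\phi(-y_k,\ldots,-y_1)$. Since $\sigma(\tau)=0$, both functions are invariant under rotations of the circle.

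\begin{theorem}\label{thm:ends}
Place $1,\ldots,n$ independently and uniformly on $\R/\Z$, and condition their cyclic order to lie in $\cP_{k,n}$. The positions $y\in X$ of $(1,\ldots,k)$ and $y'\in X$ of $(n-k+1,\ldots,n)$ have joint density
\[
\frac{\phi^*(y)\,\phi(y')}{(\int_X\phi)^2}+O(\theta^n),
\]
uniformly in $y$ and $y'$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:P}}
\label{sec:proofP}

\subsection{Proof idea}

We use the following dictionary from~\cite{AJR}. Independent uniform points on $\R/\Z$, labelled by $[n]$, realize each total cyclic order with probability $1/(n-1)!$. Lift them to an increasing real sequence with gaps less than $1$. Then $k+1$ consecutive labels form a chain exactly when their lifts span less than $1$.

We add the points one at a time and keep track of the last $k$. Each step is an integration, which preserves the form of a suitable determinant. After integrating, one boundary term vanishes because two columns coincide, and the other gives the next determinant.

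Call $(q_0,\ldots,q_n)$ \emph{admissible} if $0\leq q_j-q_i\leq1$ whenever $0\leq j-i\leq k$. Fix $q_0=-1$. For $M\geq0$ and $y\in\cA$, let $F_M(y)$ be the volume of the set of $(q_1,\ldots,q_M)$ such that $(q_0,\ldots,q_M,y_1,\ldots,y_k)$ is admissible. Then $F_0$ is the indicator of $\{-1\leq y_1,\ y_k\leq0\}$, and $F_{M+1}=LF_M$, where
\begin{equation}\label{eq:L}
(LF)(y):=\int_{y_k-1}^{y_1}F(t,y_1,\ldots,y_{k-1})\,dt.
\end{equation}

\subsection{A determinant for $F_M$}

For $m\in\Z$ and $t\in\R\setminus\Z$, define Laurent polynomials in a variable $v$ by
\[
\eta_m(t):=\sum_{\substack{j\in\Z\\ t<j\leq m/r}}v^j\,\frac{(t-j)^{m-rj}}{(m-rj)!},\qquad
D_M(y):=\det\big(\eta_{M+b-a}(y_b)\big)_{1\leq a,b\leq k}.
\]
Directly from the definition,
\begin{equation}\label{eq:eta}
\eta_m'=\eta_{m-1},\qquad \eta_{m+r}(t+1)=v\,\eta_m(t).
\end{equation}
Moreover $\eta_m$ extends continuously across an integer $j$ unless $m=rj$, in which case it jumps by $-v^j$.

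\begin{lemma}\label{lem:det}
If $M\geq0$ and $y\in\cA$ has no integer coordinate, then
\[
F_M(y)=(-1)^{kM}[v^M]D_M(y).
\]
\end{lemma}

\begin{proof}
Take first $M=0$. The $(a,b)$ entry has degree at most $\lfloor(b-a)/r\rfloor$ in $v$. This bound is $1$ for $(a,b)=(1,k)$, it is $0$ for the other entries with $b\geq a$, and it is $-1$ for $b<a$. So only the identity and the transposition $(1\,k)$ contribute to $[v^0]D_0$, and they do so through the top terms of their entries. Using $y_k\leq y_1+1$, we get
\[
[v^0]D_0(y)=\one_{y_k<0}-\one_{y_1<-1}=F_0(y).
\]

Assume the claim for $M$. Let $H(t)$ be the determinant obtained from $D_M(t,y_1,\ldots,y_{k-1})$ by replacing its first column with $(\eta_{M+2-a}(t))_a$. Away from the integers, $H'(t)=D_M(t,y_1,\ldots,y_{k-1})$. At $t=y_1$ the first two columns agree, so $H(y_1)=0$. By~\eqref{eq:eta} we have $\eta_{M+2-a}(y_k-1)=v^{-1}\eta_{M+1+k-a}(y_k)$. Moving the first column to the last place therefore gives
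\[
H(y_k-1)=(-1)^{k-1}v^{-1}D_{M+1}(y).
\]
By~\eqref{eq:L}, the claim for $M+1$ follows once we know that $[v^M]H$ has no jump in $(y_k-1,y_1)$.

Let $j$ be an integer in this interval, so that every $y_b$ exceeds $j$. A jump at $j$ comes from a row $a$ with $M+2-a=rj$. Then $rj\geq1-r$, so $j\geq0$. The entries of the other $r$ columns only contain powers of $v$ with exponent at least $j+1$. So every exponent of $v$ in the jump is at least
\[
j+r(j+1)=M+1+j+(k-a)>M.\qedhere
\]
\end{proof}

\subsection{End of the proof}

Repeating the last term of a sequence does not affect admissibility. Hence $F_{n-1}(t,\ldots,t)$ is the volume of the set of $(q_1,\ldots,q_{n-1})$ such that $(q_0,\ldots,q_{n-1},t)$ is admissible. For $l\geq0$ and $0<s<1$,
\[
\eta_m(l-s)=v^l(-1)^{m-rl}\,h_{m-rl}\big(s,(-1)^rv\big).
\]
Since $kr$ is even, Lemma~\ref{lem:det} yields
\begin{equation}\label{eq:fn}
f_n(s)=\sum_{l\geq0}F_{n-1}(l-s,\ldots,l-s).
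\end{equation}
Integrating over $s$ gives the volume of all admissible sequences $(q_0,\ldots,q_n)$. This volume is $V_n$, and it equals $\#\cP_{k,n+1}/n!$ when $n\geq k$.

Now let $n>k$ and $s\to0$. By dominated convergence, $f_n(0)$ is the volume of the set of $(q_1,\ldots,q_{n-1})$ such that $(q_0,\ldots,q_{n-1},l)$ is admissible for some integer $l$. Give $q_i$ the label $i+1$. The integer $l$ is another lift of the point labelled $1$, so this volume is $\#\cQ_{k,n}/(n-1)!$. This proves Theorem~\ref{thm:P}.

\begin{proof}[Proof of Corollary~\ref{cor:words}]
By inclusion--exclusion, the number sought is $\sum_{A\subset B}(-1)^{|B\setminus A|}N_A$, where $N_A$ counts the orders in which $(i-1,i,i+1)$ is a chain for all $i\notin A$. We have $N_\emptyset=\#\cR_{2,n}$, and $N_A=\#\cQ_{2,n}=(n-1)!f_n(0)$ if $|A|=1$. If $|A|\geq2$, fix the positions of the points labelled by $A$. The constraints on the different arcs of $\Z/n\Z$ are then independent. By~\eqref{eq:fn}, an arc of length $\ell$ contributes $f_\ell(s)$, where $s$ is the position of its first point minus that of its last point, modulo $1$. Integrating over the fixed positions gives the convolution at $0$.
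\end{proof}

\section{Proof of the formulas for $\cR_{k,n}$}
\label{sec:proofR}

\subsection{Proof of Theorem~\ref{thm:R}}

Take an order in $\cR_{k,n}$ with winding number $l$. Realize it on the points $1/n,\ldots,n/n$ of $\R/\Z$, with the label $1$ at $1/n$. Lift it to $(q_i)_{i\in\Z}$ with $q_1=1/n$, gaps in $(0,1)$ and $q_{i+n}=q_i+l$. Put $c(s)=\max\{i\mid q_i\leq s\}$. The chain conditions say that $q_{i+k}\leq q_i+1$ for all $i$, or equivalently that $c(s+1)\geq c(s)+k$ for all $s$. For $t\in\Z$ and $0\leq j\leq n$, set
\[
p_t(j):=c(t+j/n)-rt.
\]
The conditions become $p_t(j)<p_{t+1}(j)$, and we have $p_{t+l}(j)=p_t(j)+N$. Thus $l\leq N$, which means $l\leq n/k$, and the residues of the $p_t(j)$ form an $l$-element subset $Y_j$ of $\Z/N\Z$.

The sequence $Y_0,\ldots,Y_n$ is a \emph{walk}: each step replaces one element $p$ by $p+1$, where $p+1$ was not already in the set. The first step is $0\to1$. Also $Y_n=Y_0+r$, because $p_t(n)=p_{t+1}(0)+r$.

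Conversely, a walk with these two properties lifts uniquely to integers $p_t(j)$ with $p_0(0)=0$. We have $p_t(n)=p_{t+d}(0)+r$ for some $d$. Counting steps gives $n=dN+rl$, so $d=1$. The lift therefore defines a function $c$ as above, whose jumps recover the order. By rotational symmetry, $NR_{n,l}$ is then the number of all $n$-step walks with $Y_n=Y_0+r$.

On functions of $l$-element subsets, let $(\Gamma\psi)(Y)$ be the sum of $\psi$ over the successors of $Y$, and let $(\Theta\psi)(Y)=\psi(Y+1)$. Then $NR_{n,l}=\operatorname{Tr}(\Gamma^n\Theta^{-r})$. For $U$ as in the statement, put
\[
\psi_U(Y):=\det(\zeta^{p_t})_{\zeta\in U,\ 1\leq t\leq l},
\]
where $p_1<\cdots<p_l<p_1+N$ represent $Y$. The condition $\zeta^N=(-1)^{l-1}$ makes this independent of the representatives. The $\psi_U$ form a basis, being the rows of the $l$-th exterior power of a Vandermonde matrix. A forbidden step produces two proportional columns, so $\Gamma\psi_U=(\sum_U\zeta)\psi_U$. Clearly $\Theta\psi_U=(\prod_U\zeta)\psi_U$. Taking the trace proves the theorem.

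\subsection{Proof of Theorem~\ref{thm:sinc}}

Let $n\geq3$, and consider the polytope of all $u\in[0,1]^n$ with $u_i+u_{i+1}\leq1$, indices being taken modulo $n$. The image of its Lebesgue measure under $u\mapsto\sum u_i$ has a continuous, compactly supported, piecewise polynomial density. The sum of this density over the integers is $\#\cR_{2,n}/(n-1)!$. By Poisson summation it also equals $\sum_{m\in\Z}c_m(n)$, where $c_m(n)$ is the integral of $e^{2\pi im\sum u_i}$ over the polytope.

Fix $m$ and put $\beta=2\pi m$. Let $W_j(\epsilon)$ be the integral of $e^{i\beta\sum u_i}$ over the $u\in[\epsilon,1-\epsilon]^j$ with $u_i+u_{i+1}\leq1$ for $i<j$, and let $W_0=1$. Cutting the cycle at its smallest coordinate $\epsilon$ gives
\[
c_m(n)=n\int_0^{1/2}e^{i\beta\epsilon}W_{n-1}(\epsilon)\,d\epsilon.
\]
We take this as the definition of $c_m(1)$ and $c_m(2)$.

Let $G=\sum_jW_jx^j$. On the face $u_i=\epsilon$ the integral $W_j$ factors as $e^{i\beta\epsilon}W_{i-1}W_{j-i}$, and $u_i=1-\epsilon$ is a facet only when $j=1$. Hence
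\[
-\partial_\epsilon G=xe^{i\beta\epsilon}G^2+xe^{-i\beta\epsilon},\qquad G(1/2)=1.
\]
It follows that $J_m(\epsilon):=\exp\big(-x\int_\epsilon^{1/2}e^{i\beta t}G(t)\,dt\big)$ solves $J''=i\beta J'-x^2J$, with $J(1/2)=1$ and $J'(1/2)=(-1)^mx$. Therefore
\[
J_m(0)=e^{-i\pi m/2}\Big(\cos\frac{\omega_m}2+\big(i\pi m-(-1)^mx\big)\frac{\sin(\omega_m/2)}{\omega_m}\Big),
\]
and $J_m(0)J_{-m}(0)=1-(-1)^mx\sin\omega_m/\omega_m$.

Now $-\log J_m(0)=\sum_{n\geq1}c_m(n)x^n/n$. For $m\neq0$ and bounded $x$ we have $\sin\omega_m/\omega_m=O(x^2/m^2)$, so we may sum over $m$. The terms of degree $1$ and $2$ come only from $-\frac12\log(1-\sin x)=x/2+x^2/4+\cdots$. Removing them gives the theorem.

\section{Proof of Theorem~\ref{thm:gf}}
\label{sec:proofGF}

\subsection{The roots}

A root of~\eqref{eq:bethe} satisfies $|z|=xe^{\Re z/r}$. So the roots are ordered in the same way by modulus and by real part, and two roots of equal modulus are equal or conjugate. Also
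\begin{equation}\label{eq:modLambda}
|\Lambda_S|=e^{-\Re\sigma_S/r}.
\end{equation}
The only multiple root is the double root $z=r$ at $x=r/e$. By Jensen's formula, $\sum_i|z_i|^{-2}$ is finite and locally bounded in $x$. Write $S_x=\{z_1,\ldots,z_k\}$.

\begin{lemma}\label{lem:roots}
For all $x>0$ we have $|z_k|<|z_{k+1}|$ and $\Lambda_{S_x}=e^{-\sigma(x)/r}$. The function $\sigma$ is real and continuous. It is positive on $(0,r/e]$ and negative for large $x$.
\end{lemma}

\begin{proof}
Let $x<r/e$, and let $\rho_-<r<\rho_+$ be the positive solutions of $\rho e^{-\rho/r}=x$. Both are roots. By Rouch\'e's theorem there are exactly $r$ roots in $|z|<r$. Every root satisfies $|z|e^{-|z|/r}\leq x$, with equality only if $z>0$. Hence $z_k=\rho_+$ and $|z_{k+1}|>\rho_+$.

Suppose that $|z_k|=|z_{k+1}|$ for some $x$, and let $x_0$ be the least such value. For $x<x_0$ the set $S_x$ is closed under conjugation. So along some sequence $x\uparrow x_0$, the root $z_{k+1}$ and an element of $S_x$ have the same limit. By Hurwitz's theorem this limit is a multiple root, so it is $r$ and $x_0=r/e$. But $\rho_-$ and $\rho_+$ also tend to $r$, which would make the root triple. This contradiction proves the strict inequality.

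Consequently $S_x$ varies continuously and is closed under conjugation. Thus $\sigma(x)$ and $\Lambda_{S_x}$ are real and continuous. As $x\to0$ we have $z_1\cdots z_r\sim(-1)^kx^r$, so $\Lambda_{S_x}>0$ for small $x$, and hence for all $x$. Now~\eqref{eq:modLambda} gives its value.

For $x<r/e$,
\[
z_1+\cdots+z_r=-\frac1{2\pi i}\oint_{|z|=r}\log(1-x^rz^{-r}e^z)\,dz=\sum_{j\geq1}\frac{j^{rj-2}x^{rj}}{(rj-1)!}>0.
\]
So $\sigma\geq r$ on $(0,r/e]$. For large $x$, write $x^r=\lambda^re^\lambda$ with $\lambda>0$, and put $z=\xi-\lambda$. Equation~\eqref{eq:bethe} becomes $(\xi/\lambda-1)^r=e^\xi$, which tends to $(-1)^r=e^\xi$. By Hurwitz's theorem at least $k$ roots stay within bounded distance of $-\lambda$. They have negative real part, so $\sigma(x)<0$.
\end{proof}

Thus $\tau$ exists and $\tau>r/e$. For $x<\tau$ and every $S$ we have $|\Lambda_S|\leq\Lambda_{S_x}<1$.

\subsection{Proof of~\eqref{eq:gfP}}

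\begin{lemma}\label{lem:expand}
Let $y\in\cA\cap(-1,0)^k$. For $M\geq0$,
\begin{equation}\label{eq:positive}
(-1)^{kM}D_M(y)=\sum_{l=0}^Mv^{M-l}F_{M+rl}(y_1+l,\ldots,y_k+l).
\end{equation}
If $M\geq k$, $x\neq r/e$ and $v=x^{-r}$, then, with absolute convergence,
\begin{equation}\label{eq:spectral}
(-x)^{kM}D_M(y)=\sum_Sw_S\Lambda_S^M\phi_S(y).
\end{equation}
\end{lemma}

\begin{proof}
For such $y$ and any $M\in\Z$, the determinant $D_M(y)$ is a polynomial in $v$ of degree at most $kM/r$. By~\eqref{eq:eta}, $D_{M+rl}(y+l)=v^{kl}D_M(y)$ for all $l\in\Z$, where $l$ is added to every coordinate. So Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:shift}
[v^{M-l}]D_M(y)=(-1)^{kM}F_{M+rl}(y+l)\qquad\text{whenever }M+rl\geq0.
\end{equation}
The condition $M+rl\geq0$ is the same as $M-l\leq kM/r$, so this covers all the coefficients. The right side vanishes for $l<0$. This proves~\eqref{eq:positive}.

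Put $g(z)=vz^re^{-z}$. For $-1<t<0$ we have $\eta_m(t)=[z^m]\,e^{tz}/(1-g(z))$. Consider the boundary of the square $|\Re z|,|\Im z|\leq Y$, where $Y=r\pi/2+(2j+1)\pi$ and $j$ is large. On it, $|1-g|\geq c\max(1,|g|)$ for some constant $c>0$. This is clear unless $1/2\leq|g|\leq2$. In that case $z$ lies on a horizontal side with $\Re z=O(\log Y)$, and $\arg g=\pi+o(1)$. Since $|e^{tz}|\leq\max(1,|g|)$ on these squares, $e^{tz}/(1-g)$ is bounded on them. The residue theorem gives
\[
\eta_m(t)=\sum_{i\geq1}\frac{z_i^{-m}e^{tz_i}}{r-z_i}\qquad(m\geq1).
\]
This series converges absolutely, because $\Re z_i$ is bounded below. If $M\geq k$, all entries of $D_M$ have $m\geq1$. The Cauchy--Binet formula then gives~\eqref{eq:spectral}.
\end{proof}

Let $v=x^{-r}$. By~\eqref{eq:shift}, $F_{n-1}(y+l)$ vanishes unless $M:=n-1-rl\geq l$. Moreover $x^n=x^{kM+1}v^{M-l}$. Regrouping the nonnegative terms of~\eqref{eq:fn} according to $M$ and using~\eqref{eq:positive}, we obtain
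\[
\sum_{n\geq1}V_nx^n=x\sum_{M\geq0}(-x)^{kM}\int_{-1}^0D_M(t,\ldots,t)\,dt.
\]
By~\eqref{eq:positive}, the terms with $M\leq r$ form a polynomial $\Pi(x)$ of degree at most $kr+1$. For $M\geq k$ we insert~\eqref{eq:spectral}, note that $\phi_S(t,\ldots,t)=e^{t\sigma_S}$, and sum the geometric series. The interchanges are justified by the following bound. As $|\delta_S|^2\leq C\prod_S|z|^{2r}$, we have, locally uniformly in $x\neq r/e$,
\begin{equation}\label{eq:bound}
\sum_S|w_S\Lambda_S^k|\leq C'\sum_S\prod_{z\in S}|z|^{-2}<\infty.
\end{equation}
This proves~\eqref{eq:gfP}.

\subsection{Proof of~\eqref{eq:gfR}}

Let $N\geq2$. The entire function $1-(t/x)^re^{-t}$ has order $1$, and the $N$-th roots of unity sum to zero. So Hadamard's factorization gives
\[
\prod_i\Big(1-\frac{t^N}{z_i^N}\Big)=\prod_{\zeta^N=1}\Big(1-\Big(\frac{\zeta t}x\Big)^re^{-\zeta t}\Big).
\]
We compare the coefficients of $t^{kN}$. On the left it is $(-1)^{k(N-1)}x^{-kN}\sum_S\Lambda_S^N$. On the right, let $U$ be the set of $\zeta$ for which the term $1$ is chosen. Put $l=|U|$ and $n=N+rl$. The contribution of $U$ is
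\[
\frac{(-1)^{N-l+r(N-1)}}{x^{r(N-l)}\,n!}\Big(\sum_{\zeta\in U}\zeta\Big)^n\prod_{\zeta\in U}\zeta^{-r}.
\]
Multiplying every $\zeta$ by a fixed $N$-th root of $(-1)^{l-1}$ multiplies this by $(-1)^{l-1}$, and produces the sets in Theorem~\ref{thm:R}. Hence
\[
\frac1N\sum_S\Lambda_S^N=\sum_{l=1}^NR_{N+rl,\,l}\,\frac{x^{N+rl}}{(N+rl)!}.
\]
Summing over $N\geq2$ gives~\eqref{eq:gfR}.

\section{Proof of the asymptotic formulas}
\label{sec:proofasym}

\subsection{The leading eigenfunction}

\begin{lemma}\label{lem:phi}
Let $\tau$ be any zero of $\sigma$, and let $\phi=\phi_{S_\tau}$. Then $w_{S_\tau}>0$, $\phi\geq0$ on $\cA$, and $L\phi=\phi/\tau$.
\end{lemma}

\begin{proof}
At $x=\tau$ we have $\Lambda_{S_\tau}=1$, and $|\Lambda_S|<1$ for every other $S$. Let $M\to\infty$ in~\eqref{eq:spectral}. The left side is nonnegative by~\eqref{eq:positive}, so $w_{S_\tau}\phi\geq0$ on $\cA\cap(-1,0)^k$. Translation invariance and continuity extend this to $\cA$. Since $\phi(0)=1$ and $w_{S_\tau}\neq0$, the first two claims follow.

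To compute $L\phi$, integrate the first column of the determinant. The upper limit reproduces the second column. By~\eqref{eq:bethe}, the lower limit gives the column
\[
-z_a^{r-1}e^{z_a(y_k-1)}=-\tau^rz_a^{-1}e^{z_ay_k}.
\]
Move it to the last place and factor $z_a^{-1}$ out of each row. We get $L\phi=(-1)^k\tau^r(z_1\cdots z_k)^{-1}\phi=\phi/\tau$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:asym} and~\ref{thm:ends}}

We use Jentzsch's theorem~\cite[Theorem V.6.6]{Sch} in the following form. Consider an integral operator on $L^2$ of a finite measure space, whose kernel is bounded and almost everywhere positive. Its spectral radius is positive and is an algebraically simple eigenvalue. All other eigenvalues have smaller modulus. The corresponding eigenfunctions of the operator and of its adjoint are positive almost everywhere.

View $L$ as an operator on $L^2(X)$. Its adjoint is
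\[
(L^*F)(y)=\int_{y_k}^{y_1+1}F(y_2,\ldots,y_k,t)\,dt,
\]
which is conjugate to $L$ by $y\mapsto(-y_k,\ldots,-y_1)$. Since $L1\leq1$ and $L^*1\leq1$, the operator $L$ is bounded. For $m\geq k$, the power $L^m$ has a bounded kernel $K_m(y,y')$. It is the volume of the ways to extend the chain $y$ admissibly by $m$ points, the last $k$ of which form $y'$. The kernel $K_k$ is an indicator function.

For $m=2k+3r$ this kernel is positive whenever $y$ and $y'$ are interior. To see this, follow $y$ by $r$ tiny gaps, then $2k$ gaps in $(0,1/k)$, then $r$ tiny gaps, and then the $r$ gaps of $y'$. All the constraints hold strictly. The sum of the $2k$ middle gaps ranges over $(0,2)$, so every position modulo $1$ is reached.

Jentzsch's theorem thus applies to $L^m$. The nonnegative eigenfunction $\phi$ is not orthogonal to the positive eigenfunction of the adjoint, so $1/\tau$ is the spectral radius of $L$. This holds for every zero $\tau$ of $\sigma$, so the zero is unique. Moreover, for some $\theta<1$, the operator $\tau^nL^n$ is within $O(\theta^n)$ in norm of the projection $F\mapsto\phi\langle\phi^*,F\rangle/\langle\phi^*,\phi\rangle$. Composing on both sides with the bounded kernel $K_k$ gives, uniformly at every pair of points,
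\begin{equation}\label{eq:kernel}
\tau^nK_n(y,y')=\frac{\phi^*(y)\phi(y')}{\langle\phi^*,\phi\rangle}+O(\theta^n).
\end{equation}

The dictionary of Section~\ref{sec:proofP} gives, for large $n$,
\[
\frac{\#\cP_{k,n}}{(n-1)!}=\iint_{X^2}K_{n-k},\qquad \frac{\#\cR_{k,n}}{(n-1)!}=\int_XK_n(y,y)\,dy.
\]
The joint density in Theorem~\ref{thm:ends} is $K_{n-k}/\iint K_{n-k}$. So~\eqref{eq:kernel} proves Theorem~\ref{thm:ends} and the estimate for $\cR_{k,n}$. It also proves the estimate for $\cP_{k,n}$, with some constant $\kappa>0$ in place of $\kappa_k$.

An order in $\cP_{k,n}$ lies in $\cQ_{k,n}$ exactly when the point labelled $1$ falls in the arc $(y_k',y_1'+1)$. The length of this arc is $(L^*1)(y')$. Under the limiting law, that point is uniform and independent of $y'$. Up to $O(\theta^n)$, the probability is therefore
\[
\frac{\langle\phi,L^*1\rangle}{\langle\phi,1\rangle}=\frac1\tau.
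\]

It remains to identify $\kappa$. Since $V_n\sim\kappa\tau^{-n-1}$, we have $(\tau-x)\sum V_nx^n\to\kappa$ as $x\uparrow\tau$. In~\eqref{eq:gfP}, the sets $S\neq S_x$ satisfy $|\Lambda_S|\leq|z_k/z_{k+1}|$ and $\Re\sigma_S>0$. By~\eqref{eq:bound}, their total contribution stays bounded. The term $S_x$ is asymptotic to $\tau rw_{S_\tau}/\sigma(x)$. Thus $\sigma'(\tau)\neq0$ and $\kappa=\tau rw_{S_\tau}/|\sigma'(\tau)|$. Differentiating~\eqref{eq:bethe} gives
\[
\sigma'(\tau)=\frac r\tau\sum_{a=1}^k\frac{z_a}{r-z_a}.
\]
Since $w_{S_\tau}>0$ and $|z_1\cdots z_k|=\tau^k$, we obtain~\eqref{eq:kappa}.

\subsection{Proof of Theorem~\ref{thm:largek}}

Let $T(\xi)=-W_0(-\xi)$ be the principal solution of $T=\xi e^T$, where $W_0$ is the Lambert function~\cite{CGHJK}. It is holomorphic off $[1/e,\infty)$ and has conjugate boundary values on the two sides of this cut. It takes the value $1$ only at $1/e$, and near that point
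\[
T(\xi)=1-\sqrt{2(1-e\xi)}+O(1-e\xi).
\]
Write $x=r\xi$. For $\xi<1/e$, the roots $z_1,\ldots,z_r$ are the numbers $rT(\xi\zeta)$ with $\zeta^r=1$. At $\xi=1/e$ the root with $\zeta=1$ merges with $z_k$, and the pair then splits into $rT(\xi\pm i0)$. For $\epsilon\geq0$, put $\xi=e^{\epsilon-1}$ and $H_\epsilon(\alpha)=\Re T(\xi e^{i\alpha})$. By the continuity of $S_x$,
\[
\frac{\sigma(r\xi)}r=H_\epsilon(0)+\sum_{j=0}^{r-1}H_\epsilon(2\pi j/r).
\]

Let $\mu(\epsilon)$ be the mean of $H_\epsilon$ over a period. The mean value property gives $\mu(0)=T(0)=0$. Differentiating under the integral gives $\mu'(\epsilon)=-\frac1\pi\Im T(\xi+i0)\sim-\sqrt{2\epsilon}/\pi$ as $\epsilon\to0$. Hence $\mu(\epsilon)\sim-\frac{2\sqrt2}{3\pi}\epsilon^{3/2}$.

Fix $c>0$, take $\epsilon=cr^{-2/3}$ and let $r\to\infty$. By the Euler--Maclaurin formula,
\[
\sum_{j=0}^{r-1}H_\epsilon(2\pi j/r)-r\mu(\epsilon)=\int_{-\pi}^{\pi}H_\epsilon'(\alpha)\Big(\Big\{\frac{r\alpha}{2\pi}\Big\}-\frac12\Big)d\alpha.
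\]
We have $|H_\epsilon'(\alpha)|\leq|T/(1-T)|\leq C|\alpha|^{-1/2}$ uniformly in small $\epsilon$, so $H_\epsilon'\to H_0'$ in $L^1$. The sawtooth factor is bounded and tends weakly to $0$, so the integral tends to $0$. Since $H_\epsilon(0)\to1$,
\[
\frac{\sigma(r\xi)}r\longrightarrow1-\frac{2\sqrt2}{3\pi}c^{3/2}.
\]
This limit changes sign at $c=\frac12(3\pi)^{2/3}$. As $\tau_k$ is the only zero of $\sigma$, the theorem follows.

\section{The conjecture on asymptotic densities}
\label{sec:conj}

We can now prove Conjecture 6.1 of~\cite{R}, with an exponentially small error.

\begin{corollary}
Up to $O(\theta^n)$, the proportion of the orders in $\cP_{2,n}$ for which a given quadruple is a chain is as follows:
\[
\begin{array}{ll}
(1,2,n-1,n): & 1/\pi,\\[2pt]
(1,n-1,2,n)\text{ and }(1,n,2,n-1): & 1/2-1/\pi\text{ each},\\[2pt]
(1,n-1,n,2)\text{ and }(1,2,n,n-1): & 2/\pi-1/2\text{ each},\\[2pt]
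(1,n,n-1,2): & 1-3/\pi.
\end{array}
\]
\end{corollary}

\begin{proof}
For $k=2$, the function $\cos(\frac\pi2(y_2-y_1))$ is a nonnegative eigenfunction of $L$ with eigenvalue $2/\pi$. So it equals $\phi$, and also $\phi^*$. By Theorem~\ref{thm:ends}, up to $O(\theta^n)$ in total variation, the arc from $1$ to $2$ and the arc from $n-1$ to $n$ are independent and uniformly rotated. Their lengths $a$ and $b$ both have distribution function $\sin(\pi t/2)$.

The quadruple $(1,2,n-1,n)$ is a chain when the arcs are disjoint. This has probability
\[
\mathbb E(1-a-b)_+=\int_0^1\sin\frac{\pi t}2\cos\frac{\pi t}2\,dt=\frac1\pi.
\]
The quadruples in the third line correspond to one arc containing the other. Each has probability
\[
\mathbb E(a-b)_+=\int_0^1\sin\frac{\pi t}2\Big(1-\sin\frac{\pi t}2\Big)dt=\frac2\pi-\frac12.
\]
The last quadruple is a chain when the two arcs cover the circle. This has probability
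\[
\mathbb E(a+b-1)_+=\int_0^1\Big(1-\sin\frac{\pi t}2\Big)\Big(1-\cos\frac{\pi t}2\Big)dt=1-\frac3\pi.
\]
Exchanging the two arcs exchanges the two remaining quadruples. They therefore share the remaining probability $1-2/\pi$ equally.
\end{proof}

Our determinants rely on all the chains having the same length. We do not know a similar formula for the polytopes of~\cite{AJR} defined by intervals of varying lengths, nor an analogue of Corollary~\ref{cor:words} for $k\geq3$.

\end{document}
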